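\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\V{{\mathcal V}}
\def\UU{\mathfrak{U}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\cong{\simeq}

\title{Ulrich bundles on Del Pezzo threefolds from skew lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

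\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ciliberto, Flamini and Knutsen: on a smooth Fano threefold $X\subset\PP^m$ of index two with $\omega_X\cong\O_X(-2)$, the stable Ulrich bundles of any rank $r\geq 2$ and determinant $\O_X(r)$ form a nonempty smooth moduli space of dimension $r^2+1$. Such a bundle is obtained by deforming the direct sum of the ideal sheaves of $r$ skew lines. Both stability and the Ulrich property are detected to first order, and there is no induction on the rank. The same method proves the companion theorem for the Veronese threefold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^m$ be a smooth complex projective variety, and call a sheaf \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. An \emph{Ulrich bundle} on $X$ is a vector bundle $\E$ whose twists $\E(-1),\ldots,\E(-\dim X)$ are acyclic. The notion comes from commutative algebra \cite{U} and entered projective geometry with \cite{ESW}. For a given $X$, one wants to know the ranks in which stable Ulrich bundles occur and to describe their moduli; see \cite{be} for an introduction.

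For \emph{Del Pezzo threefolds}, by which we mean smooth threefolds $X\subset\PP^m$ with $\omega_X\cong\O_X(-2)$, these problems were addressed by Ciliberto, Flamini and Knutsen \cite{CFK}. Write $\UU_r(X)$ for the moduli space of stable Ulrich bundles on $X$ with rank $r$ and determinant $\O_X(r)$. The purpose of this note is to give a simpler proof of their main result:

\begin{thm}[{\cite[Thm.~1.1]{CFK}}]\label{thm:main}
If $X$ is a Del Pezzo threefold of index two and $r\geq 2$, then $\UU_r(X)$ is nonempty, smooth and of pure dimension $r^2+1$.
\end{thm}

We also recover their result on the one remaining Del Pezzo threefold:

\begin{thm}[{\cite[Thm.~1.2]{CFK}}]\label{thm:veronese}
Let $(X,\O_X(1))=(\PP^3,\O_{\PP^3}(2))$. Then:
\begin{itemize}
\item[(i)] every Ulrich bundle on $X$ has even rank;
\item[(ii)] if $r\geq2$ is even, $\UU_r(X)$ is nonempty, smooth and of pure dimension $r^2+1$.
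\end{itemize}
\end{thm}

The difficulty lies in nonemptiness. Before \cite{CFK}, Ulrich bundles of rank two had been constructed by Beauville \cite{be} from elliptic curves, and in \cite{ESW} on the Veronese threefold. All ranks had been obtained on the general cubic threefold in \cite{ch}, with a computer calculation in rank three, and on every smooth cubic in \cite{LMS}, through derived categories and Clifford modules on $\PP^2$. Degrees $4$ and $5$ were treated in \cite{CKL} and \cite{LP}. Related results have since been proved for instanton bundles on Fano threefolds of Picard rank one \cite{CF} and for general quartic double solids \cite{Va}.

The proof of Theorem \ref{thm:main} in \cite{CFK} is an induction starting from Beauville's bundles. At each step one extends the twisted ideal sheaf $\I_\ell(1)$ of a line by an Ulrich bundle of rank $r$, and deforms the result. This requires the splitting type of the bundle of rank $r$ on $\ell$, which is found by associating a curve and a surface to the bundle, degenerating the surface, and studying limit linear systems. Dimension counts then show that the general deformation is Ulrich and stable.

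Here we construct each rank directly. Take pairwise disjoint lines $\ell_i$, indexed by $i\in\ZZ/r$, and let $\F=\bigoplus\I_{\ell_i}$. This sheaf is unobstructed, and a small deformation of it is a twist of an Ulrich bundle as soon as it has no nonzero map to $\O_X$. We deform $\F$ along a \emph{cyclic} class
\[
\xi=\sum_{i\in\ZZ/r}\xi_i,\qquad 0\neq\xi_i\in\Ext^1(\I_{\ell_i},\I_{\ell_{i+1}}).
\]
The first-order obstruction to extending maps $\F\to\O_X$ is then given by a cyclic permutation matrix, so no nonzero map extends. No proper partial sum of the $\I_{\ell_i}$ extends as a subsheaf either, because no nonempty proper subset of $\ZZ/r$ is preserved by $i\mapsto i+1$. This gives stability.

The idea of building Ulrich bundles out of ideal sheaves of lines is due to \cite{LMS} for cubics and to \cite{CFK} in general, and the reduction to the vanishing of a single $\Hom$ group is already in \cite{CFK}. Removing cohomology by cup product with a Kodaira--Spencer class is a classical device (cf.~\cite{GL}). The choice of $\xi$ is suggested by the local description of moduli of sheaves by Ext-quivers (cf.~\cite{To}), in which $\xi$ is a simple representation supported on an oriented cycle; we use no result of that theory. Our contribution is the observation that this one class yields stability and the Ulrich property together, in every rank. The proof of smoothness follows \cite{ch,CFK}, with a shorter Riemann--Roch computation.

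Apart from the classification of Del Pezzo threefolds and the basic theory of semistable sheaves and Quot schemes \cite{HL}, we quote one fact, from \cite[Prop.~2.1]{ESW}. Let $\E$ be a coherent sheaf of positive rank on a smooth variety $X\subset\PP^m$ such that $\E(-1),\ldots,\E(-\dim X)$ are acyclic. Then $\E$ has a linear resolution of length $m-\dim X$ on $\PP^m$. In particular $\E$ is Cohen--Macaulay, hence an Ulrich \emph{bundle} on $X$, and it has a presentation
\begin{equation}\label{eq:pres}
\O_X(-1)^{\oplus a}\longrightarrow\O_X^{\oplus b}\longrightarrow\E\longrightarrow0 .
\end{equation}

The deformation argument is in \S\,\ref{S:prel}, and it is applied to lines in \S\,\ref{S:lines}. The two theorems are proved in \S\,\ref{S:bundles}. In \S\,\ref{S:final} we note, as a by-product, that $\UU_r(X)$ is disconnected for all $r\geq2$ when $X$ has degree $6$ or $7$.

The ground field is $\CC$. Stability means Gieseker stability; for Ulrich bundles it is equivalent to slope-stability \cite[Thm.~2.9]{ch}.

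\section{A deformation lemma}\label{S:prel}

In this section $X\subset\PP^m$ is any smooth projective variety. A first-order deformation $\F'$ of a coherent sheaf $\F$, that is, a flat deformation over $\CC[t]/(t^2)$, has a \emph{class} $\xi\in\Ext^1(\F,\F)$, namely that of the extension
\[
0\longrightarrow\F\stackrel{t}{\longrightarrow}\F'\longrightarrow\F\longrightarrow0 .
\]
Let $\G'$ be a first-order deformation of $\G$, with class $\eta$. A $\CC[t]/(t^2)$-linear lift $\F'\to\G'$ of a map $\varphi:\F\to\G$ gives a morphism between the two extensions which is $\varphi$ at both ends. Hence
\begin{equation}\label{eq:lift}
\varphi\ \text{lifts}\quad\Longrightarrow\quad\varphi\circ\xi=\eta\circ\varphi\ \text{ in }\Ext^1(\F,\G).
\end{equation}

\begin{lemma}\label{lemma:cyclic}
Let $n\geq2$ and let $\F_i$, $i\in\ZZ/n$, be pairwise non-isomorphic stable torsion-free sheaves on $X$ with the same Hilbert polynomial. Assume that $\Ext^2(\F_i,\F_j)=0$ for all $i,j$, and that a nonzero class $\xi_i\in\Ext^1(\F_i,\F_{i+1})$ is given for each $i$. Set
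\[
\F=\bigoplus\F_i,\qquad\xi=\sum\xi_i\in\Ext^1(\F,\F).
\]
Then there is a flat family $\{\F^{(s)}\}_{s\in T}$ over a smooth connected pointed curve $(T,0)$, with $\F^{(0)}=\F$, such that for general $s\in T$:
\begin{itemize}
\item[(i)] $\F^{(s)}$ is stable;
\item[(ii)] $\Hom(\F^{(s)},\O_X)=0$, provided that $\varphi\circ\xi\neq0$ for every nonzero map $\varphi:\F\to\O_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\F=\V/\R$ with $\V=\O_X(-e)^{\oplus N}$ and $e\gg0$, so that $\Ext^j(\V,\F)=0$ for $j>0$. Then $\Ext^1(\R,\F)\cong\Ext^2(\F,\F)=0$, so $\Quot(\V)$ is smooth at $[\F]$ \cite[Prop.~2.2.8]{HL}. The coboundary map $\Hom(\R,\F)\to\Ext^1(\F,\F)$ is surjective, and up to sign it sends a tangent vector to the class of the corresponding deformation. By taking a curve in $\Quot(\V)$ with a suitable tangent direction, we obtain a smooth connected affine curve $T$, a function $t$ generating the ideal of a point $0\in T$, and a $T$-flat sheaf $\FF$ on $X\times T$ such that $\FF/t^2\FF$ is a first-order deformation of $\F$ with class $\xi$. Let $\F^{(s)}$ be the fibres of $\FF$.

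(i) The sheaf $\F$ is semistable, hence so is the general $\F^{(s)}$ \cite[Prop.~2.3.1]{HL}. Let $P$ be the Hilbert polynomial of $\F$ divided by $\rk(\F)$, and let $\pi:Q\to T$ be the relative Quot scheme of quotients of the fibres of $\FF$ with Hilbert polynomial $kP$ for some integer $0<k<\rk(\F)$. A semistable fibre $\F^{(s)}$ is stable unless $s\in\pi(Q)$. It therefore suffices to prove that $\pi(Q)$ is finite.

Consider a closed point of $\pi^{-1}(0)$, that is, an exact sequence
\[
0\longrightarrow\K\stackrel{u}{\longrightarrow}\F\stackrel{q}{\longrightarrow}\G\longrightarrow0 .
\]
The semistable sheaves with the same reduced Hilbert polynomial as $\F$ form an abelian category. It contains $\K$, and the $\F_i$ are non-isomorphic simple objects of it. Consequently $\K=\bigoplus_{i\in J}\F_i$ and $\G=\bigoplus_{i\notin J}\F_i$ for a nonempty proper subset $J\subset\ZZ/n$. The Zariski tangent space to $Q$ fits into an exact sequence \cite[Prop.~2.2.7]{HL}
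\[
0\longrightarrow\Hom(\K,\G)\longrightarrow T_{[q]}Q\stackrel{d\pi}{\longrightarrow}T_0T,
\]
and $\Hom(\K,\G)=0$. If $d\pi$ were nonzero, $q$ would lift to a map from $\FF/t^2\FF$ onto a first-order deformation of $\G$, with class $\eta$, say. By \eqref{eq:lift} we would get
\[
q\circ\xi\circ u=\eta\circ q\circ u=0 .
\]
But there is an $i\in J$ with $i+1\notin J$, and then $\xi_i\neq0$ is a component of $q\circ\xi\circ u$. Hence $T_{[q]}Q=0$.

Thus every point of $\pi^{-1}(0)$ is isolated in $Q$, so $Q\setminus\pi^{-1}(0)$ is closed. Since $\pi$ is proper, the image of this set is closed in $T$. It does not contain $0$, so it is finite.

(ii) Consider the finitely generated torsion-free $\CC[T]$-module $M=\Hom(\FF,\O_{X\times T})$. Let $\Phi\in M$ restrict to $\varphi:\F\to\O_X$ over $0$. Then $\varphi\circ\xi=0$ by \eqref{eq:lift} with $\eta=0$. By assumption $\varphi=0$, so $\Phi$ is divisible by $t$. Thus $M=tM$, and $M=0$ by Nakayama's lemma. By flat base change, $\Hom(\F^{(s)},\O_X)$ vanishes at the generic point of $T$. As this space is dual to $H^{\dim X}(\F^{(s)}\otimes\omega_X)$, it vanishes for general $s$ by semicontinuity.
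\end{proof}

\section{Ulrich bundles associated to skew lines}\label{S:lines}

From now on $X\subset\PP^m$ is a Del Pezzo threefold. By Kodaira vanishing and Serre duality, $\O_X(-1)$ is acyclic, and the only nonzero cohomology groups of $\O_X$ and $\O_X(-2)$ are $H^0(\O_X)\cong\CC$ and $H^3(\O_X(-2))\cong\CC$. For a line $\ell\subset X$ we have the sequence
\begin{equation}\label{eq:line}
0\longrightarrow\I_\ell\stackrel{\iota_\ell}{\longrightarrow}\O_X\longrightarrow\O_\ell\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lemma:lines}
Let $\ell,\ell'\subset X$ be lines, possibly equal.
\begin{itemize}
\item[(i)] The sheaves $\I_\ell$ and $\I_\ell(-1)$ are acyclic, and $h^j(\I_\ell(-2))=0,0,1,1$ for $j=0,1,2,3$. Moreover $\Hom(\I_\ell,\O_X)=\CC\,\iota_\ell$ and $\Ext^1(\I_\ell,\O_X)\cong\CC$.
\item[(ii)] $\Ext^2(\I_\ell,\I_{\ell'})=0$.
\item[(iii)] If $\ell\cap\ell'=\emptyset$, there is a class $\zeta\in\Ext^1(\I_\ell,\I_{\ell'})$ with $\iota_{\ell'}\circ\zeta\neq0$.
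\end{itemize}
\end{lemma}

\begin{proof}
(i) The cohomology is read off from the twists of \eqref{eq:line}. The last assertion follows because $\Ext^j(\I_\ell,\O_X)$ is dual to $H^{3-j}(\I_\ell(-2))$.

(ii) Since $\I_{\ell'}$ is acyclic, \eqref{eq:line} and Serre duality give
\[
\Ext^2(\I_\ell,\I_{\ell'})\cong\Ext^3(\O_\ell,\I_{\ell'})\cong\Hom(\I_{\ell'}(1),\O_\ell(-1))^* .
\]
This is zero, as $\I_{\ell'}(1)$ is globally generated and $h^0(\O_\ell(-1))=0$.

(iii) Near $\ell'$ we have $\I_\ell=\O_X$, so $\Ext^1(\I_\ell,\O_{\ell'})\cong H^1(\O_{\ell'})=0$. Hence composition with $\iota_{\ell'}$ maps $\Ext^1(\I_\ell,\I_{\ell'})$ onto $\Ext^1(\I_\ell,\O_X)\cong\CC$.
\end{proof}

\begin{thm}\label{thm:skew}
Let $\ell_1,\ldots,\ell_r$ be pairwise disjoint lines on a Del Pezzo threefold $X$, with $r\geq2$. Then $\bigoplus\I_{\ell_i}(1)$ deforms to a stable Ulrich bundle of rank $r$ and determinant $\O_X(r)$.
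\end{thm}

\begin{proof}
Read the indices modulo $r$. The sheaves $\F_i=\I_{\ell_i}$ are torsion-free of rank one, hence stable. They are pairwise non-isomorphic and have the same Hilbert polynomial. By Lemma \ref{lemma:lines}, all $\Ext^2(\F_i,\F_j)$ vanish, and we can choose $\xi_i\in\Ext^1(\F_i,\F_{i+1})$ with $\iota_{\ell_{i+1}}\circ\xi_i\neq0$. Let $\F$, $\xi$ and $\F^{(s)}$ be as in Lemma \ref{lemma:cyclic}.

A map $\varphi:\F\to\O_X$ has components $a_i\iota_{\ell_i}$ with $a_i\in\CC$. The component of $\varphi\circ\xi$ in $\Ext^1(\F_i,\O_X)$ is
\[
a_{i+1}\,(\iota_{\ell_{i+1}}\circ\xi_i).
\]
So $\varphi\circ\xi=0$ only if $\varphi=0$. By Lemma \ref{lemma:cyclic}, for general $s$ the sheaf $\E=\F^{(s)}(1)$ is stable and
\[
H^3(\E(-3))\cong\Hom(\F^{(s)},\O_X)^*=0 .
\]
By Lemma \ref{lemma:lines}(i), flatness and semicontinuity, $\E(-1)$ and $\E(-2)$ are acyclic and
\[
h^0(\E(-3))=h^1(\E(-3))=\chi(\E(-3))=0 .
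\]
Hence $\E(-3)$ is acyclic too, and $\E$ is an Ulrich bundle by the fact quoted in the introduction. Finally, $\E$ has the same rank and Chern classes as $\F(1)$. As $H^1(\O_X)=0$, a line bundle on $X$ is determined by its first Chern class, so $\det(\E)\cong\O_X(r)$.
\end{proof}

\section{Moduli of Ulrich bundles on Del Pezzo threefolds}\label{S:bundles}

We first treat smoothness and dimension, for all Del Pezzo threefolds at once.

\begin{lemma}\label{lemma:ext}
For $i=1,2$, let $\E_i$ be an Ulrich bundle on $X$ of rank $r_i$ and determinant $\O_X(r_i)$. Then:
\begin{itemize}
\item[(i)] $\Ext^j(\E_1,\E_2)=0$ for $j\geq2$;
\item[(ii)] $\chi(\E_1^*\otimes\E_2)=-r_1r_2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Serre duality, $\E_1^*(-1)$, $\E_1^*$ and $\E_1^*(1)$ are acyclic.

(i) Tensoring the presentation \eqref{eq:pres} of $\E_2$ with $\E_1^*$ gives an exact sequence
\[
0\longrightarrow\K\longrightarrow(\E_1^*)^{\oplus b}\longrightarrow\E_1^*\otimes\E_2\longrightarrow0,
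\]
in which $\K$ is a quotient of $\E_1^*(-1)^{\oplus a}$. Since $H^3$ is right exact on a threefold, $H^3(\K)=0$. Therefore $H^j(\E_1^*\otimes\E_2)\cong H^{j+1}(\K)=0$ for $j\geq2$.

(ii) The bundles $\A=\E_1^*(1)$ and $\B=\E_2(-1)$ are acyclic and have $c_1=0$. The classes $\ch(\A)-r_1$ and $\ch(\B)-r_2$ thus begin in codimension two, so their product is zero. By Hirzebruch--Riemann--Roch,
\[
\chi(\A\otimes\B)=r_2\,\chi(\A)+r_1\,\chi(\B)-r_1r_2\,\chi(\O_X)=-r_1r_2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:smooth}
The scheme $\UU_r(X)$ is smooth of dimension $r^2+1$ at each of its points.
\end{proposition}

\begin{proof}
The Ulrich condition is open, and so is the condition on the determinant, because $H^1(\O_X)=0$. Thus $\UU_r(X)$ is an open subscheme of the moduli space of stable sheaves. Let $[\E]\in\UU_r(X)$. Since $\Ext^2(\E,\E)=0$, this space is smooth at $[\E]$, with tangent space $\Ext^1(\E,\E)$ \cite[Cor.~4.5.2]{HL}. Stability gives $\Hom(\E,\E)=\CC$, so by Lemma \ref{lemma:ext}
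\[
\dim\Ext^1(\E,\E)=1-\chi(\E^*\otimes\E)=r^2+1 .\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{S:ind2}

Let $X$ have index two and degree $d$. By Theorem \ref{thm:skew} and Proposition \ref{prop:smooth}, all that is needed is the well-known fact that $X$ contains $r$ pairwise disjoint lines. We include a proof. According to the classification \cite{IP}, one of the following holds:
\begin{itemize}
\item $3\leq d\leq5$ and $\Pic(X)$ is generated by $\O_X(1)$;
\item $d=6$ and $X$ is the Segre variety $\PP^1\times\PP^1\times\PP^1$ or a smooth hyperplane section of the Segre variety $\PP^2\times\PP^2$;
\item $d=7$ and $X$ is the blow-up of $\PP^3$ at a point, embedded by the quadrics through that point.
\end{itemize}

If $d\in\{6,7\}$, then $X$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$ or $\PP^2$ whose fibres are lines, and we take $r$ fibres.

Suppose $d\leq5$. A smooth hyperplane section of $X$ is a Del Pezzo surface of degree $d$, so it contains a line $\ell$, of self-intersection $-1$. The sequence
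\[
0\longrightarrow\O_\ell(-1)\longrightarrow\N_{\ell/X}\longrightarrow\O_\ell(1)\longrightarrow0
\]
gives $h^0(\N_{\ell/X})=2$ and $h^1(\N_{\ell/X})=0$. Hence $\ell$ belongs to an irreducible projective two-dimensional family $B$ of lines on $X$. If every two lines of $B$ met, they would all be coplanar or all be concurrent. In the first case they would fill a plane, whereas every surface in $X$ has degree divisible by $d$. In the second case they would fill the embedded tangent space to $X$ at their common point, so that $X$ would be a linear space. Thus two general lines of $B$ are disjoint. As $B^r$ is irreducible, its general point is an $r$-tuple of pairwise disjoint lines. \qed

\subsection{Proof of Theorem \ref{thm:veronese}}

In this subsection only, twists refer to $\O_{\PP^3}(1)$. Thus $\E$ is Ulrich if $\E(-2)$, $\E(-4)$ and $\E(-6)$ are acyclic.

(i) If $\E$ is Ulrich of rank $r$, then $\chi(\E(k))=\frac r6(k+2)(k+4)(k+6)$, because the two sides are cubic polynomials with the same roots and leading coefficient. Hence $\chi(\E(-3))=-r/2$, and $r$ is even (cf.~\cite[\S 5]{ESW}).

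(ii) For $r=2$ we recall the known example (cf.~\cite[\S 5]{ESW}). Let $\N$ be a null correlation bundle, defined by a sequence
\[
0\longrightarrow\O_{\PP^3}(-1)\longrightarrow\Omega^1_{\PP^3}(1)\longrightarrow\N\longrightarrow0 .
\]
This sequence and the Euler sequence show that $\N$ and $\N(-2)$ are acyclic. So is $\N(-4)$, by Serre duality and $\N^*\cong\N$. The rank-two bundle $\N$ is stable, since $c_1(\N)=0$ and $h^0(\N)=0$. Therefore $[\N(2)]\in\UU_2(X)$, and $\UU_2(X)$ is smooth of dimension $5$ by Proposition \ref{prop:smooth}.

For $r=2n\geq4$, choose $n$ distinct points $[\F_i]\in\UU_2(X)$, $i\in\ZZ/n$. These bundles have the same Hilbert polynomial, and Lemma \ref{lemma:ext} gives $\Ext^2(\F_i,\F_j)=0$ and $\dim\Ext^1(\F_i,\F_j)\geq4$ for all $i,j$. By Lemma \ref{lemma:cyclic}(i), the Ulrich bundle $\bigoplus\F_i$ lies in a family whose general member is stable. The Ulrich condition and the condition on the determinant are open, so $\UU_r(X)\neq\emptyset$. Proposition \ref{prop:smooth} gives the rest. \qed

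\section{Final remarks}\label{S:final}

Closing the cycle is essential in Theorem \ref{thm:skew}. If one $\xi_i$ is replaced by zero, the matrix of $\varphi\mapsto\varphi\circ\xi$ becomes nilpotent. Correspondingly, a sheaf with $\I_\ell(1)$ as a quotient, such as the extensions used in \cite{CFK}, maps nontrivially to $\O_X(1)$ and is never itself Ulrich.

The irreducibility of $\UU_r(X)$ is known for $d=3,4,5$ by \cite{FP}, \cite{CKL} and \cite{LP} respectively, and the other cases are raised as a question in \cite{CFK}. For $d\in\{6,7\}$ it fails in rank two (see \cite[Rem.~4.5]{CFK} and the references there). Since Theorem \ref{thm:skew} allows arbitrary skew lines, it shows that the same happens in every rank.

\begin{corollary}
Let $r\geq2$. The number of connected components of $\UU_r(X)$ is at least $\binom{r+2}{2}$ if $X=\PP^1\times\PP^1\times\PP^1$, at least $r+1$ if $X$ is the other Del Pezzo threefold of degree $6$, and at least $2$ if $X$ has degree $7$.
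\end{corollary}

\begin{proof}
The class $c_2(\E(-1))\in H^4(X,\ZZ)$ is locally constant on $\UU_r(X)$, and it equals $\sum[\ell_i]$ for the bundles of Theorem \ref{thm:skew}. A general fibre of a $\PP^1$-bundle over a surface misses any given curve. The two threefolds of degree $6$ have three and two such bundle structures respectively, whose fibres are lines with linearly independent classes. So the $r$ skew lines can be distributed among these families in any way we like, which gives the first two bounds.

In degree $7$, take either $r$ fibres of $X\to\PP^2$, or one line in the exceptional plane and $r-1$ general fibres. The intersection number of $\sum[\ell_i]$ with the exceptional plane is $r$ in the first case and $r-2$ in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

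\bibitem{ch} M.~Casanellas, R.~Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. \textbf{23} (2012), 1250083.

\bibitem{CKL} Y.~Cho, Y.~Kim, K.-S.~Lee, \emph{Ulrich bundles on intersections of two $4$-dimensional quadrics}, Int. Math. Res. Not. IMRN (2021).

\bibitem{CFK} C.~Ciliberto, F.~Flamini, A.~L.~Knutsen, \emph{Ulrich bundles on Del Pezzo threefolds}, J. Algebra \textbf{634} (2023); arXiv:2205.13193.

\bibitem{CF} G.~Comaschi, D.~Faenzi, \emph{Higher-rank instanton sheaves on Fano threefolds}, arXiv:2504.13505.

\bibitem{ESW} D.~Eisenbud, F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{FP} S.~Feyzbakhsh, L.~Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~1.

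\bibitem{GL} M.~Green, R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov, \emph{Fano varieties}, Algebraic Geometry V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{LMS} M.~Lahoz, E.~Macr\`i, P.~Stellari, \emph{Arithmetically Cohen--Macaulay bundles on cubic threefolds}, Algebr. Geom. \textbf{2} (2015), 231--269; arXiv:1502.02257.

\bibitem{LP} K.-S.~Lee, K.-D.~Park, \emph{Moduli spaces of Ulrich bundles on the Fano threefold $V_5$}, J. Algebra \textbf{574} (2021), 262--277.

\bibitem{To} Y.~Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. \textbf{22} (2018), 3083--3144.

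\bibitem{U} B.~Ulrich, \emph{Gorenstein rings and modules with high numbers of generators}, Math. Z. \textbf{188} (1984), 23--32.

\bibitem{Va} R.~Vacca, \emph{Ulrich bundles on double coverings of projective space}, PhD thesis, arXiv:2507.09345.

\end{thebibliography}

\end{document}
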